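\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\Lw}{\mathcal{L}_{1,\infty}}
\newcommand{\Zc}{\mathcal{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large Noncommutative integrals as limits of spectral truncations,\\ without Weyl's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hekkelman and McDonald showed that, under Weyl's law, Connes' noncommutative integral is a logarithmic mean of normalised traces of spectral truncations. We remove Weyl's law. For any self-adjoint operator with compact resolvent, the integral defined by any positive singular trace on any operator ideal is an extended limit of these normalised traces. On a separable algebra, every such extended limit is in turn an integral. For the weak trace class we give an explicit formula, valid for all traces, and we find exactly the spectra for which the logarithmic mean is the correct limit. The associated Szeg\H{o} formula holds precisely for the operators that are central for the integral. Finally, classical ergodicity alone gives quantum ergodicity along a set of upper density one, while density one can fail.
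\end{abstract}

In noncommutative geometry~\cite{Connes1994}, integration is encoded in the high energy behaviour of a Dirac operator $D$ on a Hilbert space $\Hc$. If $\langle D\rangle^{-d}=(1+D^2)^{-d/2}$ is weak trace class and has a positive Dixmier trace, Connes' normalised integral is
\begin{equation}\label{eq:Connes}
A\mapsto \frac{\Tr_\omega(A\langle D\rangle^{-d})}{\Tr_\omega(\langle D\rangle^{-d})},\quad A\in B(\Hc).
\end{equation}
In the theory of Connes and Van Suijlekom~\cite{CvS}, one has access only to the compressions of operators by the projections $P_\lambda=\chi_{[-\lambda,\lambda]}(D)$. These carry the states
\begin{equation}\label{eq:Trunc}
\tau_\lambda(A):=\frac{\Tr(P_\lambda AP_\lambda)}{N(\lambda)},\qquad N(\lambda):=\Tr(P_\lambda).
\end{equation}
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $|D|$, and let $M$ be the logarithmic mean of a sequence. Hekkelman and McDonald~\cite[Theorem~2.7]{HM} proved that Weyl's law, $\lambda_k\sim Ck^{1/d}$, implies
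\begin{equation}\label{eq:HM}
\frac{\Tr_\omega(A\langle D\rangle^{-d})}{\Tr_\omega(\langle D\rangle^{-d})}=\omega\circ M\big(\tau_{\lambda_n}(A)\big),\quad A\in B(\Hc).
\end{equation}
They also obtained a Szeg\H{o} limit theorem under Weyl's law, and a quantum ergodicity theorem under local Weyl laws. We determine what becomes of these three results when nothing is assumed about the spectrum.

Call a state $\tau(A)=\phi(Ag(|D|))$ a \emph{noncommutative integral} if $g$ is positive and non-increasing and $\phi$ is a positive singular trace on some ideal containing $g(|D|)$. Our main result, Theorem~\ref{T:Main}, says that for every noncommutative integral there is an extended limit $\gamma$ with
\begin{equation}\label{eq:Rep}
\tau(A)=\gamma\big(\tau_{\lambda_n}(A)\big),\quad A\in B(\Hc).
\end{equation}
Conversely, on any separable set of operators, every functional of this form is a noncommutative integral. Only compactness of the resolvent is needed. In particular, $\tau_\lambda(A)$ converges if and only if all noncommutative integrals agree on $A$.

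For Connes' integral the limit can be written down. Whenever $\langle D\rangle^{-d}$ is weak trace class,
\begin{equation}\label{eq:ExplicitIntro}
\Tr_\omega(A\langle D\rangle^{-d})=\omega\circ M\bigg(\frac{\Tr(P_{n^{1/d}}AP_{n^{1/d}})}{n}\bigg),\quad A\in B(\Hc).
\end{equation}
Theorem~\ref{T:Explicit} extends this to all traces on the weak trace class and to operators of other orders. Formula~\eqref{eq:HM} itself can fail without Weyl's law, even if $\lambda_k\asymp k^{1/d}$. Theorem~\ref{T:Iff} gives a condition on the spectrum that is necessary and sufficient for it.

We then show (Theorem~\ref{T:Szego}) that a self-adjoint operator $A$ satisfies the Szeg\H{o} formula
\[
\tau(f(A))=\gamma\bigg(\frac{\Tr f(P_{\lambda_n}AP_{\lambda_n})}{N(\lambda_n)}\bigg),\quad f\in C(\R),\ f(0)=0,
\]
if and only if $\tau(AB)=\tau(BA)$ for all $B\in B(\Hc)$. For Connes' integral, this covers every self-adjoint $A$ with $[D,A]$ bounded. Lastly, Theorem~\ref{T:QE} is a quantum ergodicity theorem without regularity, summability or Weyl laws. It gives convergence along a set of upper density one. Example~\ref{E:QE} shows that no positive lower density can be guaranteed.

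Besides~\cite{HM}, the closest earlier work is the following. Lord and Sukochev~\cite{LS} expressed~\eqref{eq:Connes}, for a class of Dixmier traces, as an extended limit of the diagonal entries of $A$. Kalton, Lord, Potapov and Sukochev~\cite{KLPS} proved a diagonal formula for all traces on all ideals, which is our starting point. On curved noncommutative tori, where Weyl's law holds, Lee and Ponge~\cite[Proposition~6.9]{LP} identify the integral with the Ces\`aro limit of the diagonal when that limit exists. Integrals adapted to other growth rates of the spectrum are studied in~\cite{CS,GU,PT}. The derivation of Szeg\H{o} formulas from almost invariant projections goes back to Widom~\cite{Widom}, and was developed by Arveson~\cite{Arveson} and B\'edos~\cite{Bedos}. Ara and Lled\'o~\cite{AL} show that an amenable trace on a separable $C^*$-algebra satisfies a Szeg\H{o} formula for \emph{some} sequence of projections. Here the projections are prescribed by $D$.

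Section~\ref{S:Prelim} collects facts about traces. The correspondence~\eqref{eq:Rep} is proved in Section~\ref{S:Int}, and made explicit for the weak trace class in Section~\ref{S:Weak}. Section~\ref{S:Szego} treats the Szeg\H{o} formula and Section~\ref{S:QE} treats ergodicity.

\section{Preliminaries}\label{S:Prelim}
Throughout, $D$ is a self-adjoint operator with compact resolvent on a separable infinite-dimensional Hilbert space $\Hc$. Sequences are indexed by $\N=\{1,2,\dots\}$. We take any orthonormal basis $\{e_k\}$ with $|D|e_k=\lambda_ke_k$ and $\lambda_k$ non-decreasing. We put $A_{jk}=\langle e_j,Ae_k\rangle$, and write $\diag(x)$ for the operator $e_k\mapsto x_ke_k$. Thus
\[
\tau_\lambda(A)=\frac1{N(\lambda)}\sum_{k\le N(\lambda)}A_{kk},\quad \lambda\geq\lambda_1.
\]
An \emph{extended limit} is a state on $\ell_\infty$ that vanishes on $c_0$. The logarithmic mean is
\[
M(x)_n=\frac1{\log(n+1)}\sum_{k\le n}\frac{x_k}k.
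\]
If $\omega$ is an extended limit, so is $\omega\circ M$.

By an ideal we mean a two-sided ideal $J$ of $B(\Hc)$ consisting of compact operators. A \emph{trace} on $J$ is a unitarily invariant linear functional $\phi$; equivalently, $\phi(BT)=\phi(TB)$ for $T\in J$ and $B\in B(\Hc)$. It is \emph{singular} if it vanishes on finite rank operators. We write $\mu(k,T)$ for the singular values of $T$ and $\lambda(k,T)$ for its eigenvalues, in order of non-increasing modulus. The weak trace class $\Lw$ consists of the operators with $\mu(k,T)=O(1/k)$. Each extended limit $\omega$ defines a positive singular trace on it, the Dixmier trace~\cite[Theorem~6.1.2]{LSZ}
\[
\Tr_\omega(T)=\omega\bigg(\frac1{\log(n+1)}\sum_{k\le n}\lambda(k,T)\bigg).
\]

\begin{defn}\label{D:Int}
A \emph{noncommutative integral} for $D$ is a functional
\[
\tau(A)=\phi(AV),\quad A\in B(\Hc),
\]
where $V=g(|D|)$ for a non-increasing function $g:[0,\infty)\to(0,\infty)$, and $\phi$ is a positive singular trace on an ideal containing $V$, with $\phi(V)=1$. We write $v_k=g(\lambda_k)$, and $m(x)=\tau(\diag(x))$ for $x\in\ell_\infty$.
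\end{defn}

Since $\tau(B^*B)=\phi(BVB^*)$, the functional $\tau$ is a state. It vanishes on compact operators, so $m$ is an extended limit. We refer to the special case~\eqref{eq:Connes} as \emph{Connes' integral}.

We use three known results. The first two are~\cite[Corollary~4.6 and Lemma~4.3]{KLPS}. The third follows from the second and the description of normal sums of commutators in~\cite{DFWW}; see~\cite[Theorem~3.1]{KLPS}.

\begin{thm}\label{T:Known}
Let $V=\diag(v)$, where $v$ is a positive non-increasing null sequence, and let $y_k=O(1/k)$.
\begin{enumerate}
\item For every trace $\phi$ on an ideal containing $V$ and every $A\in B(\Hc)$, we have $\phi(AV)=\phi(\diag(A_{kk}v_k))$.
\item We have $\sum_{k\le n}\lambda(k,\diag(y))=\sum_{k\le n}y_k+O(1)$.
\item If $\sum_{k\le n}y_k=O(1)$, then every trace on $\Lw$ vanishes on $\diag(y)$.
\end{enumerate}
\end{thm}

In particular, every noncommutative integral satisfies
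\begin{equation}\label{eq:Diag}
\tau(A)=m(A_{kk}),\quad A\in B(\Hc).
\end{equation}
Recall that $J^{1/2}=\{X:X^*X\in J\}$ is an ideal, and that a product of two of its elements lies in $J$. A positive trace $\phi$ on $J$ gives the seminorm $\|X\|_\phi=\phi(X^*X)^{1/2}$ on $J^{1/2}$. The next lemma is standard.

\begin{lem}\label{L:Basic}
Let $\phi$ be a positive trace on an ideal $J$.
\begin{enumerate}
\item If $S,T\in J$ are positive and $\mu(k,S)\le\mu(k,T)$ for all $k$, then $\phi(S)\le\phi(T)$.
\item If $X,Y\in J^{1/2}$, then $\phi(XY)=\phi(YX)$. This number is non-negative if $X,Y\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Write $S=CTC^*$ with $\|C\|\le1$, and put $B=(1-C^*C)^{1/2}$. Then $\phi(T)-\phi(S)=\phi(BTB)\ge0$.

(2): By (1), $\phi(X^*X)=\phi(XX^*)$, and polarisation gives the identity. If $X,Y\ge0$, the min-max principle gives $\mu(k,(X-Y)_+)\le\mu(k,X)$ and $\mu(k,(X-Y)_-)\le\mu(k,Y)$. Hence $\phi((X-Y)^2)\le\phi(X^2)+\phi(Y^2)$, that is, $\phi(XY)\ge0$.
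\end{proof}

\section{Integration on spectral truncations}\label{S:Int}
For the operator trace, the following lemma would be summation by parts. A singular trace does not commute with infinite sums, so we count eigenvalues instead.

\begin{lem}\label{L:Mono}
Let $\phi$ be a positive trace on an ideal $J$, and let $w$ be a strictly positive sequence with $\diag(w)\in J$. If $x\in\ell_\infty$ is real and
\[
\sum_{k:\,w_k>t}x_k\ge0\quad\text{for all }t>0,
\]
then $\phi(\diag(xw))\ge0$.
\end{lem}
\begin{proof}
Fix $q\in\N$ and put $y_k=\lceil qx_k\rceil$, with positive and negative parts $y_k^\pm$. Choose an integer $L>\|y\|_\infty$ and isometries $S_1,\dots,S_L$ of $\Hc$ with mutually orthogonal ranges. The positive operators
\[
T_\pm=\sum_{i=1}^LS_i\diag\big(w_k\chi_{[i,\infty)}(y_k^\pm)\big)S_i^*
\]
lie in $J$, and $\phi(T_\pm)=\phi(\diag(y^\pm w))$. The number of eigenvalues of $T_\pm$ exceeding $t>0$ is $\sum_{w_k>t}y_k^\pm$. Since $y\ge qx$, the hypothesis shows that this number is at least as large for $T_+$ as for $T_-$. Thus $\mu(k,T_-)\le\mu(k,T_+)$ for all $k$, and Lemma~\ref{L:Basic} gives $\phi(\diag(yw))\ge0$. As $qx\ge y-1$, we obtain
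\[
\phi(\diag(xw))\ge-q^{-1}\phi(\diag(w)).
\]
Now let $q\to\infty$.
\end{proof}

We say that an extended limit $\gamma$ \emph{represents} $\tau$ if~\eqref{eq:Rep} holds for all $A\in B(\Hc)$.

\begin{thm}\label{T:Main}
Let $D$ be any self-adjoint operator with compact resolvent.
\begin{enumerate}
\item Every noncommutative integral for $D$ is represented by an extended limit.
\item For every extended limit $\gamma$ and every norm separable set $\mathcal E\subseteq B(\Hc)$, there is a noncommutative integral $\tau$ for $D$ with $\tau(A)=\gamma(\tau_{\lambda_n}(A))$ for all $A\in\mathcal E$.
\end{enumerate}
\end{thm}
\begin{proof}
(1): Let $A$ be self-adjoint, let $b>\limsup_{\lambda\to\infty}\tau_\lambda(A)$, and put $x_k=b-A_{kk}$. Then $\sum_{k\le N(\lambda)}x_k\ge0$ for all large $\lambda$. After enlarging $x_1$, which does not change $m(x)$, this holds for all $\lambda$. Every non-empty set $\{k:v_k>t\}$ has the form $\{1,\dots,N(\lambda)\}$, so Lemma~\ref{L:Mono} gives $m(x)\ge0$. By~\eqref{eq:Diag} we get $\tau(A)\le b$, and therefore
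\begin{equation}\label{eq:Limsup}
\tau(A)\le\limsup_{n\to\infty}\tau_{\lambda_n}(A).
\end{equation}
The sequences $\{\tau_{\lambda_n}(A)\}_n$ with $A$ self-adjoint form a subspace of the real space $\ell_\infty$. By~\eqref{eq:Limsup} for $\pm A$, the rule $\{\tau_{\lambda_n}(A)\}_n\mapsto\tau(A)$ defines a linear functional on it, dominated by $\limsup$. The Hahn--Banach theorem extends this functional to all real bounded sequences with the same bound. Its complexification is an extended limit representing $\tau$.

(2): We may assume that $\mathcal E$ is a separable unital $C^*$-algebra, so that its state space is weak$^*$ compact and metrisable. Let $\Lambda$ be the set of limit points of the sequence $\tau_{\lambda_n}|_{\mathcal E}$, and let $\psi(A)=\gamma(\tau_{\lambda_n}(A))$. For self-adjoint $A\in\mathcal E$,
\[
\psi(A)\le\limsup_{n\to\infty}\tau_{\lambda_n}(A)=\max_{\ell\in\Lambda}\ell(A).
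\]
Hence $\psi$ lies in the closed convex hull of $\Lambda$, and so it is the limit of a sequence of arithmetic means of finite lists of elements of $\Lambda$. Concatenate these lists, repeating the $i$th list so often that the earlier ones make up at most a fraction $1/i$ of the terms so far. This gives $\ell_1,\ell_2,\ldots\in\Lambda$ and $j_1<j_2<\cdots$ with
\[
\frac1{j_i}\sum_{j\le j_i}\ell_j\to\psi,\quad i\to\infty.
\]
Choose eigenvalues $t_j$ of $|D|$ such that $\tau_{t_j}|_{\mathcal E}-\ell_j\to0$ in the weak$^*$ topology, and such that $n_j:=N(t_j)$ satisfies $n_{j+1}\ge2n_j$. Define
\[
V=\sum_{j=1}^\infty\frac{P_{t_j}}{n_j}.
\]
This is a strictly positive non-increasing function of $|D|$, with $v_k=\sum_{n_j\ge k}1/n_j\le2/k$. For $A\in B(\Hc)$,
\begin{equation}\label{eq:Blocks}
\sum_{k\le n_j}A_{kk}v_k=\sum_{l\le j}\tau_{t_l}(A)+\Tr(P_{t_j}A)\sum_{l>j}\frac1{n_l}=\sum_{l\le j}\tau_{t_l}(A)+O(1).
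\end{equation}

We now adapt Dixmier's construction~\cite{Dixmier} to $V$. Put $s_n(T)=\sum_{k\le n}\mu(k,T)$, and let $J$ be the ideal of those $T\in\Lw$ with $s_{n_j}(T)=O(j)$. Fix an extended limit $\omega$ and set
\[
\phi(T)=\omega\Big(\big\{s_{n_{j_i}}(T)/j_i\big\}_{i}\Big),\quad 0\le T\in J.
\]
For positive $S,T\in\Lw$, the Ky Fan inequalities give
\[
s_n(S+T)\le s_n(S)+s_n(T)\le s_{2n}(S+T)=s_n(S+T)+O(1).
\]
So $\phi$ is additive, and it extends to a positive singular trace on $J$. Taking $A=1$ in~\eqref{eq:Blocks} shows that $V\in J$ and $\phi(V)=1$. For $0\le A\in\mathcal E$, parts (1) and (2) of Theorem~\ref{T:Known} and~\eqref{eq:Blocks} give
\[
\phi(AV)=\lim_{i\to\infty}\frac1{j_i}\sum_{l\le j_i}\tau_{t_l}(A)=\psi(A).
\]
The general case follows by linearity.
\end{proof}

The extended limits of a real bounded sequence fill the interval between its lower and upper limits. This gives the following.

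\begin{cor}\label{C:Range}
For self-adjoint $A\in B(\Hc)$, the set of values of all noncommutative integrals on $A$ is exactly
\[
\Big[\liminf_{\lambda\to\infty}\tau_\lambda(A),\ \limsup_{\lambda\to\infty}\tau_\lambda(A)\Big].
\]
For any $A\in B(\Hc)$, the limit of $\tau_\lambda(A)$ exists if and only if all noncommutative integrals agree on $A$, and it is then their common value.
\end{cor}

\section{The weak trace class}\label{S:Weak}
In this section we assume that $\langle D\rangle^{-d}\in\Lw$ for some $d>0$, and we put $v_k=\langle\lambda_k\rangle^{-d}$ and $E_n=P_{n^{1/d}}$. The next theorem replaces the formulas of~\cite[Theorem~2.7]{HM} for operators of order $s\ge-d$ by ones that need no Weyl law. It also covers $s<-d$.

\begin{thm}\label{T:Explicit}
Let $s\in\R$ and $\beta=\frac sd+1$. Let $Q$ be an operator defined on $\bigcap_n\dom(D^n)$ such that $Q\langle D\rangle^{-s}$ has a bounded extension. If $s\neq-d$, the sequence
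\[
x_n=\begin{cases}\beta\, n^{-\beta}\Tr(E_nQE_n),& s>-d,\\ |\beta|\,n^{-\beta}\Tr((1-E_n)Q),& s<-d,\end{cases}
\]
is bounded, and for every trace $\phi$ on $\Lw$, positive or not,
\[
\phi(Q\langle D\rangle^{-s-d})=\phi\big(\diag(x_n/n)\big).
\]
In particular, $\Tr_\omega(Q\langle D\rangle^{-s-d})=\omega\circ M(x)$ for every extended limit $\omega$. If $s=-d$, then
\[
\Tr_\omega(Q)=\omega\bigg(\frac{\Tr(E_nQE_n)}{\log(n+1)}\bigg).
\]
\end{thm}
\begin{proof}
Let $A$ be the bounded extension, so that $Q_{kk}=A_{kk}v_k^{1-\beta}$. Put $r_k=\max(1,\lceil\lambda_k^d\rceil)$. Then $E_n$ projects onto the span of the $e_k$ with $r_k\le n$, and
\[
r_kv_k=1+O(r_k^{-\varepsilon}),\qquad\varepsilon=\min(1,2/d).
\]
As $v_k=O(1/k)$, there are $O(n)$ indices with $r_k\le n$. Dyadic summation gives, for every $\alpha>0$,
\begin{equation}\label{eq:Dyadic}
\sum_{r_k\le n}r_k^{\alpha-1}=O(n^\alpha),\qquad\sum_{r_k>n}r_k^{-\alpha-1}=O(n^{-\alpha}).
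\end{equation}
There are $O(n)$ indices that satisfy exactly one of $k\le n$ and $r_k\le n$, and each of them has $v_k=O(1/n)$. Hence
\begin{equation}\label{eq:Cutoffs}
\sum_{r_k\le n}A_{kk}v_k=\sum_{k\le n}A_{kk}v_k+O(1).
\end{equation}
Together with Theorem~\ref{T:Known}, this settles the case $s=-d$.

If $\beta\ne0$, then $x$ is bounded by~\eqref{eq:Dyadic}. For $\beta>0$ we have
\[
\sum_{l\le n}\frac{x_l}l=\sum_{r_k\le n}A_{kk}v_k^{1-\beta}\sum_{l=r_k}^n\beta l^{-\beta-1},
\]
and the inner sum is $r_k^{-\beta}+O(r_k^{-\beta-1})+O(n^{-\beta})$. For $\beta<0$ we have
\[
\sum_{l\le n}\frac{x_l}l=\sum_{k}A_{kk}v_k^{1-\beta}\sum_{l\le\min(n,r_k-1)}|\beta| l^{-\beta-1}.
\]
Here the inner sum is $r_k^{-\beta}+O(r_k^{-\beta-1})+O(1)$ if $r_k\le n$, and $O(n^{-\beta})$ otherwise. In both cases $v_k^{1-\beta}r_k^{-\beta}=v_k+O(r_k^{-1-\varepsilon})$, and by~\eqref{eq:Dyadic} the errors add up to $O(1)$. With~\eqref{eq:Cutoffs}, this shows that the sequence $x_k/k-A_{kk}v_k$ has bounded partial sums. It is also $O(1/k)$, so Theorem~\ref{T:Known} completes the proof.
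\end{proof}

The case $s=0$ gives~\eqref{eq:ExplicitIntro}. If $c=\Tr_\omega(\langle D\rangle^{-d})>0$, it shows that Connes' integral is represented by the extended limit
\begin{equation}\label{eq:Gamma}
\gamma_\omega(x)=\frac1c\,\omega\circ M\bigg(\frac{N(n^{1/d})}n\,x_{N(n^{1/d})}\bigg),\quad x\in\ell_\infty,
\end{equation}
where terms with $N(n^{1/d})=0$ are read as $0$. We now decide when it is also represented by $\omega\circ M$. The answer involves the numbers
\[
\kappa_k=\sum_{l:\,\lambda_l\ge\lambda_k}\frac1{lN(\lambda_l)}.
\]
They are finite because $N(\lambda_l)\ge l$, and they depend only on the multiplicities of the eigenvalues.

\begin{thm}\label{T:Iff}
Let $\omega$ be an extended limit with $c=\Tr_\omega(\langle D\rangle^{-d})>0$. The following are equivalent:
\begin{enumerate}
\item formula~\eqref{eq:HM} holds for all $A\in B(\Hc)$;
\item formula~\eqref{eq:HM} holds for all bounded functions $A$ of $|D|$;
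\item $\displaystyle\omega\bigg(\frac1{\log(n+1)}\sum_{k:\,\lambda_k<\lambda_n}\big|\langle\lambda_k\rangle^{-d}-c\kappa_k\big|\bigg)=0$.
\end{enumerate}
If $N(\lambda_n)/n\to1$, they are also equivalent to $\omega\circ M\big(|k\langle\lambda_k\rangle^{-d}-c|\big)=0$.
\end{thm}
\begin{proof}
Write $n'=\#\{k:\lambda_k<\lambda_n\}$ and $h_n=\sum_{n'<l\le n}1/l$. Changing the order of summation gives
\[
\sum_{l\le n}\frac{\tau_{\lambda_l}(A)}l=\sum_{k\le n'}A_{kk}(\kappa_k-\kappa_n)+h_n\tau_{\lambda_n}(A).
\]
We have $n'\kappa_n\le n'\sum_{l>n'}l^{-2}\le1$. The case $A=1$ then shows that $\sum_{k\le n'}\kappa_k$ and $h_n$ are $O(\log(n+1))$. Each eigenspace of $|D|$ contributes at most $C:=\sup_kkv_k$ to $\sum_kv_k$, so $\sum_{n'<k\le n}v_k\le C$. By Theorem~\ref{T:Known},
\begin{equation}\label{eq:Difference}
\begin{split}
&\Tr_\omega(A\langle D\rangle^{-d})-c\,\omega\circ M(\tau_{\lambda_n}(A))\\
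&\qquad=\omega\bigg(\frac1{\log(n+1)}\sum_{k\le n'}A_{kk}(v_k-c\kappa_k)\bigg)-c\,\omega\bigg(\frac{h_n\tau_{\lambda_n}(A)}{\log(n+1)}\bigg).
\end{split}
\end{equation}
The last term has modulus at most $c\theta\|A\|$, where $\theta=\omega(h_n/\log(n+1))$.

$(3)\Rightarrow(1)$: The first term on the right of~\eqref{eq:Difference} vanishes for every $A$. Taking $A=1$ gives $\theta=0$, so the second term vanishes for every $A$ as well.

$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$: We first show that $\theta=0$. Fix $R\ge1$, and call an eigenvalue $t$ of $|D|$ \emph{heavy} if $\sum_{\lambda_l=t}1/l\ge R$. Let $p$ be the spectral projection of the set of heavy eigenvalues. At most $1+(1+\log n)/R$ distinct heavy eigenvalues occur among $\lambda_1,\dots,\lambda_n$, so
\[
\Tr_\omega(p\langle D\rangle^{-d})\le C/R.
\]
If $\lambda_l$ is heavy, then $N(\lambda_l)\ge2l'$, and hence $\tau_{\lambda_l}(p)\ge\frac12$. Since $\lambda_n$ is heavy whenever $h_n\geq R$, we get
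\[
h_n\le R+2\sum_{l\le n}\frac{\tau_{\lambda_l}(p)}l.
\]
Assumption (2) for $p$ now gives $\theta\le2C/(cR)$. As $R$ is arbitrary, $\theta=0$. The operator $A=\diag(\sgn(v_k-c\kappa_k))$ is a function of $|D|$, and inserting it in~\eqref{eq:Difference} gives (3).

Finally, suppose that $N(\lambda_n)/n\to1$. Since $n'<n\le N(\lambda_{n'+1})$, we have $n'/n\to1$, and so $k\kappa_k\to1$. The expression in (3) therefore equals $\omega\circ M(|kv_k-c|)$.
\end{proof}

Weyl's law gives $N(\lambda_n)/n\to1$ and $kv_k\to c$, so we recover~\eqref{eq:HM} in the setting of~\cite{HM}. When multiplicities are small, \eqref{eq:HM} is equivalent to Weyl's law in logarithmic mean. With large multiplicities it can hold for quite different spectra.

\begin{ex}
\begin{enumerate}
\item Let $v_k=(2+\sin\log k)/(3k)$. This sequence is strictly decreasing, and $\lambda_k\asymp k^{1/d}$. For $A=\diag(\sin\log k)$, the left side of~\eqref{eq:HM} is $\frac14$ for every $\omega$. The right side is $0$, because $\tau_{\lambda_n}(A)=\frac12(\sin\log n-\cos\log n)+o(1)$.
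\item Let $|D|$ have eigenvalues $2^{j/d}$ with multiplicities $2^j$, for $j\ge0$. Weyl's law fails, and $c=1/\log2$. On the $j$th eigenspace, $v_k\sim2^{-j}$ and $\kappa_k\sim\sum_{i\ge j}2^{-i-1}\log2=2^{-j}\log2$. So~\eqref{eq:HM} holds for all $A$ and all $\omega$.
\end{enumerate}
\end{ex}

\section{Szeg\H{o} limit formula}\label{S:Szego}
We return to an arbitrary noncommutative integral $\tau=\phi(\,\cdot\,V)$, and fix any extended limit $\gamma$ representing it. The \emph{centraliser}
\[
\Zc_\tau=\{A\in B(\Hc):\tau(AB)=\tau(BA)\text{ for all }B\in B(\Hc)\}
\]
is a unital $C^*$-algebra. We will relate it to the following condition, which says that $A$ is concentrated near the diagonal:
\begin{equation}\label{eq:Band}
m\bigg(\Big\{\sum_{j:\,|\log(v_j/v_k)|\ge\eta}|A_{jk}|^2\Big\}_k\bigg)=0\quad\text{for all }\eta>0.
\end{equation}
As in Connes' work on hypertraces~\cite{Connes1976}, the first step is the argument of Powers and St\o rmer~\cite{PS}, applied here to a singular trace.

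\begin{lem}\label{L:Band}
Every self-adjoint $A\in\Zc_\tau$ satisfies~\eqref{eq:Band}.
\end{lem}
\begin{proof}
Let $u\in\Zc_\tau$ be unitary, and put $X=V^{1/2}$, $Y=uXu^*$, $R=X-Y$ and $S=X+Y$. For every bounded $B$,
\[
\tfrac12\phi\big(B(RS+SR)\big)=\phi\big(B(X^2-Y^2)\big)=\tau(B)-\tau(u^*Bu)=0.
\]
Taking $B=\sgn(R)$ and using Lemma~\ref{L:Basic}, we get $\phi(|R|S)=0$. Since
\[
|R|S-R^2=2R_+Y+2R_-X,
\]
the same lemma gives $\phi(R^2)\le\phi(|R|S)=0$. As $[V^{1/2},u]=Ru$ and $\Zc_\tau$ is spanned by its unitaries, it follows that $\|[V^{1/2},A]\|_\phi=0$.

The matrix
\[
\frac{\sqrt{v_jv_k}}{v_j+v_k}=\int_0^\infty\sqrt{v_j}\,e^{-tv_j}\sqrt{v_k}\,e^{-tv_k}\,dt
\]
is positive semidefinite with diagonal $\frac12$, so it is a bounded Schur multiplier. Let $T$ be the bounded operator with entries $T_{jk}=\frac{\sqrt{v_jv_k}}{v_j+v_k}A_{jk}$. Then $VT+TV=V^{1/2}AV^{1/2}$, and by~\eqref{eq:Diag},
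\begin{align*}
0=\tfrac12\|[V^{1/2},A]\|_\phi^2&=\tau(A^2)-\phi(AV^{1/2}AV^{1/2})=\tau(A^2-TA-AT)\\
&=m\bigg(\Big\{\sum_j\Big(1-\frac{2\sqrt{v_jv_k}}{v_j+v_k}\Big)|A_{jk}|^2\Big\}_k\bigg).
\end{align*}
The coefficient of $|A_{jk}|^2$ is non-negative, and it is at least $1-1/\cosh(\eta/2)$ when $|\log(v_j/v_k)|\ge\eta$. This gives~\eqref{eq:Band}.
\end{proof}

The next lemma takes the place of Widom's estimate~\cite{Widom}, \cite[Lemma~3.1]{HM}. For self-adjoint $A$, put
\[
W(\lambda)=\frac{\|(1-P_\lambda)AP_\lambda\|_{HS}^2}{N(\lambda)},
\]
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. The key point is that $W(\lambda)$ is itself the value of $\tau_\lambda$ on a fixed bounded operator.

\begin{lem}\label{L:Widom}
If $A$ is self-adjoint and satisfies~\eqref{eq:Band}, then $\gamma(W(\lambda_n))=0$.
\end{lem}
\begin{proof}
Let $b_{jk}=\sgn(j-k)|A_{jk}|^2$ and $z_k=\sum_jb_{jk}$. The matrix $b$ is antisymmetric, and $\sum_j|b_{jk}|\le\|A\|^2$. Hence
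\[
\sum_{k\le N(\lambda)}z_k=\sum_{k\le N(\lambda)<j}|A_{jk}|^2.
\]
Thus $W(\lambda)=\tau_\lambda(\diag(z))$, and $\gamma(W(\lambda_n))=m(z)$.

To estimate $m(z)$ we average over shifted grids. Fix $\eta>0$ and $L\in\N$. For $r=1,\dots,L$, let $w^{(r)}_k$ be the smallest element of $e^{\eta(r+L\Z)}$ that is at least $v_k$. Then $v\le w^{(r)}\le e^{L\eta}v$. Put
\[
z^{(r)}_k=\sum_{j:\,w^{(r)}_j=w^{(r)}_k}b_{jk}.
\]
The level sets of $w^{(r)}$ are finite, and by antisymmetry $z^{(r)}$ sums to zero over each of them. Lemma~\ref{L:Mono}, applied to $\pm z^{(r)}$, gives $m(z^{(r)}w^{(r)}/v)=\phi(\diag(z^{(r)}w^{(r)}))=0$. Consequently
\[
|m(z^{(r)})|\le(e^{L\eta}-1)\|A\|^2.
\]
If $|\log(v_j/v_k)|<\eta$, then at most one point of $e^{\eta\Z}$ lies between $v_j$ and $v_k$, so $w_j^{(r)}\ne w_k^{(r)}$ for at most one $r$. Therefore
\[
\bigg|z_k-\frac1L\sum_{r=1}^Lz^{(r)}_k\bigg|\le\frac{\|A\|^2}L+\sum_{j:\,|\log(v_j/v_k)|\ge\eta}|A_{jk}|^2.
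\]
By~\eqref{eq:Band}, we conclude that $|m(z)|\le(e^{L\eta}-1+1/L)\|A\|^2$. Let $\eta\to0$ and then $L\to\infty$.
\end{proof}

\begin{thm}\label{T:Szego}
Let $\tau$ be a noncommutative integral represented by $\gamma$. For self-adjoint $A\in B(\Hc)$, the following are equivalent:
\begin{enumerate}
\item for all $f\in C(\R)$ with $f(0)=0$,
\begin{equation}\label{eq:Szego}
\tau(f(A))=\gamma\bigg(\frac{\Tr f(P_{\lambda_n}AP_{\lambda_n})}{N(\lambda_n)}\bigg);
\end{equation}
\item formula~\eqref{eq:Szego} holds for $f(x)=x^2$;
\item $A\in\Zc_\tau$;
\item $A$ satisfies~\eqref{eq:Band}.
\end{enumerate}
\end{thm}
\begin{proof}
Write $P=P_\lambda$. Since $\Tr(PA^2P)-\Tr((PAP)^2)=N(\lambda)W(\lambda)$, condition (2) says that $\gamma(W(\lambda_n))=0$. By Cauchy--Schwarz, it implies $\gamma(W(\lambda_n)^{1/2})=0$. The implication $(1)\Rightarrow(2)$ is trivial, and $(3)\Rightarrow(4)\Rightarrow(2)$ are Lemmas~\ref{L:Band} and~\ref{L:Widom}. The two remaining steps are the classical ones~\cite{Widom,Bedos}.

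$(2)\Rightarrow(3)$: For bounded $B$,
\[
\Tr(P[A,B]P)=\Tr(PA(1-P)BP)-\Tr(PB(1-P)AP).
\]
Hence $|\tau_\lambda([A,B])|\le2\|B\|W(\lambda)^{1/2}$, and applying $\gamma$ gives $\tau([A,B])=0$.

$(2)\Rightarrow(1)$: For $k\geq1$ we have
\[
PA^kP-(PAP)^k=\sum_{i=1}^{k-1}PA^{k-i}(1-P)AP(PAP)^{i-1}.
\]
The trace of each summand has modulus at most $\|A\|^{k-1}N(\lambda)W(\lambda)^{1/2}$. This proves~\eqref{eq:Szego} for polynomials vanishing at $0$. Both sides of~\eqref{eq:Szego} are bounded by the supremum of $|f|$ on $[-\|A\|,\|A\|]$, so the general case follows by uniform approximation.
\end{proof}

Let $\mathcal C_D$ be the norm closure of the $*$-algebra of bounded operators that preserve $\dom D$ and have a bounded commutator with $D$. For Dixmier traces, inclusions $\mathcal C_D\subseteq\Zc_\tau$ are known from~\cite{CGS,CS}. What is new in the next corollary is the Szeg\H{o} formula.

\begin{cor}\label{C:Szego}
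If $g(\lambda+1)/g(\lambda)\to1$ as $\lambda\to\infty$, then~\eqref{eq:Szego} holds for all self-adjoint $A\in\mathcal C_D$. In particular, if $\langle D\rangle^{-d}\in\Lw$, then for all such $A$ and all extended limits $\omega$,
\[
\Tr_\omega(f(A)\langle D\rangle^{-d})=\omega\circ M\bigg(\frac{\Tr f(P_{n^{1/d}}AP_{n^{1/d}})}n\bigg),\quad f\in C(\R),\ f(0)=0.
\]
\end{cor}
\begin{proof}
As $\Zc_\tau$ is closed, it suffices to show that it contains every self-adjoint $A$ that preserves $\dom D$ and has $[D,A]$ bounded. This does not depend on the basis, so we may take the $e_k$ to be eigenvectors of $D$. Then
\[
\sum_j(\lambda_j-\lambda_k)^2|A_{jk}|^2\le\|[D,A]e_k\|^2\le\|[D,A]\|^2.
\]
Fix $\eta,R>0$. For large $k$, the hypothesis on $g$ and its monotonicity show that $|\log(v_j/v_k)|\ge\eta$ forces $|\lambda_j-\lambda_k|\ge R$. The sum in~\eqref{eq:Band} is then at most $\|[D,A]\|^2/R^2$. So it tends to $0$, and $A\in\Zc_\tau$ by Theorem~\ref{T:Szego}.

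For the last formula, take $\gamma=\gamma_\omega$ from~\eqref{eq:Gamma} if $\Tr_\omega(\langle D\rangle^{-d})>0$. Otherwise both sides vanish, by~\eqref{eq:ExplicitIntro} for the identity operator.
\end{proof}

\begin{rem}
The Szeg\H{o} formula of~\cite[Theorem~3.2]{HM} is~\eqref{eq:Szego} for Connes' integral, with $\omega\circ M$ in place of $\gamma$. It holds for all self-adjoint $A\in\mathcal C_D$ exactly when the conditions of Theorem~\ref{T:Iff} do. Sufficiency is Corollary~\ref{C:Szego}. For necessity, take $f(x)=x$ and let $A$ be a function of $|D|$.

Some hypothesis on $g$ is needed in Corollary~\ref{C:Szego}. Let $D$ be multiplication by the word length on $\ell_2(\mathbb F_2)$, and define $\tau$ by a Dixmier trace and $g(\lambda)=3^{-\lambda}$. The free group $\mathbb F_2$ has no invariant mean, so its group algebra is not contained in $\Zc_\tau$. Hence~\eqref{eq:Szego} fails for one of its self-adjoint elements.
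\end{rem}

\section{Quantum ergodicity}\label{S:QE}
Let $(\A,\Hc,D)$ be a unital spectral triple. That is, $\A$ is a unital $*$-algebra of bounded operators that preserve $\dom D$ and have bounded commutators with $D$. We assume that $\A$ is norm separable. Put $\sigma_t(A)=e^{it|D|}Ae^{-it|D|}$, and let $\mB$ be the $C^*$-algebra generated by the compact operators and all $\sigma_t(\A)$. The quotient of $\mB$ by the compact operators is Connes' cosphere algebra $S^*\A$; see~\cite{Connes1995} and~\cite[Section~6]{HM}. Regularity of the triple is not needed for continuity of the flow.

\begin{lem}\label{L:Cont}
For $A\in\mB$, the map $t\mapsto\sigma_t(A)$ is norm continuous. In particular, $\mB$ is separable.
\end{lem}
\begin{proof}
The operators with this property form a $\sigma$-invariant $C^*$-algebra containing the compact operators. So it suffices to treat $a\in\A$. With $F=\chi_{[0,\infty)}(D)$, the commutator $[F,a]$ is compact~\cite{BJ}. Thus $a$ differs from $FaF+(1-F)a(1-F)$ by a compact operator. On these two corners $\sigma_t$ is conjugation by $e^{itD}$ and by $e^{-itD}$ respectively, and $\|e^{itD}ae^{-itD}-a\|\le|t|\,\|[D,a]\|$.
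\end{proof}

A noncommutative integral $\tau$ is $\sigma$-invariant. Hence $\sigma_t$ induces a strongly continuous unitary group $G_t$ on the GNS space $L_2(\mB,\tau)$. Following~\cite[Definition~6.10]{HM}, we call the triple \emph{classically ergodic for $\tau$} if the only vectors fixed by all $G_t$ are the multiples of $1$.

The proof below uses the time averaging argument of quantum ergodicity, in the form given by Zelditch~\cite{Zelditch}. Part (2) corresponds to~\cite[Theorem~6.11]{HM}. In part (1), Theorem~\ref{T:Main} takes over the role of the local Weyl laws.

\begin{thm}\label{T:QE}
Suppose that $(\A,\Hc,D)$ is classically ergodic for a noncommutative integral $\tau$, and let $\{e_k\}$ be any ordered eigenbasis of $|D|$.
\begin{enumerate}
\item There is a set $I\subseteq\N$ of upper density one such that
\[
\lim_{I\ni k\to\infty}\langle e_k,Ae_k\rangle=\tau(A),\quad A\in\mB.
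\]
\item One can take $I$ of density one if and only if $\frac1n\sum_{k\le n}A_{kk}$ converges for every $A\in\mB$.
\item Suppose that $\lambda_k\asymp k^{1/d}$ as $k\to\infty$, and that the triple is classically ergodic for Connes' integral for every $\omega$. Then these integrals agree on $\mB$. If $\tau$ is one of them, one can take $I$ of logarithmic density one, meaning that $M(\chi_I)_n\to1$.
\end{enumerate}
\end{thm}
\begin{proof}
For $A\in\mB$, put $B_T=\frac1T\int_0^T\sigma_t(A)\,dt-\tau(A)$, which lies in $\mB$ by Lemma~\ref{L:Cont}. Since $\sigma_t$ preserves diagonal entries,
\begin{equation}\label{eq:Variance}
|A_{kk}-\tau(A)|^2=|(B_T)_{kk}|^2\le(B_T^*B_T)_{kk}.
\end{equation}
Classical ergodicity and von Neumann's mean ergodic theorem give $\tau(B_T^*B_T)\to0$ as $T\to\infty$. By~\eqref{eq:Diag},
\begin{equation}\label{eq:Zero}
m\big(|A_{kk}-\tau(A)|^2\big)=0.
\end{equation}
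Take a dense sequence $A^{(i)}$ in the unit ball of $\mB$, and put
\[
y_k=\sum_i2^{-i}\big|A^{(i)}_{kk}-\tau(A^{(i)})\big|^2.
\]
The series converges uniformly in $k$, so $m(y)=0$. It suffices to find $I$ along which $y_k\to0$.

(1): Theorem~\ref{T:Main}, applied to $\diag(y)$, gives $\liminf_n\frac1n\sum_{k\le n}y_k=0$. Put $n_0=0$, and choose $n_i>in_{i-1}$ with $\sum_{k\le n_i}y_k\le n_i/i^2$. Let
\[
I=\bigcup_i\{k:n_{i-1}<k\le n_i,\ y_k\le1/i\}.
\]
By Markov's inequality, $I$ has at least $(1-2/i)n_i$ elements up to $n_i$.

(2): Necessity is clear. If the Ces\`aro means converge on $\mB$, their limit is $\tau$ by Corollary~\ref{C:Range}. Then~\eqref{eq:Variance} shows that the Ces\`aro means of $y$ tend to $0$. We finish with the Koopman--von Neumann argument. Choose increasing $n_i$ such that the $n$th mean is at most $i^{-2}$ for all $n\ge n_i$, and let
\[
I=\bigcup_i\{k:n_i\le k<n_{i+1},\ y_k\le1/i\}.
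\]
For $n_i\le n<n_{i+1}$, the $n$th mean of $1-\chi_I$ is at most $1/i+o(1)$.

(3): Write $\tau^\omega$ for Connes' integral. Since $v_k\asymp1/k$, equation~\eqref{eq:Zero} gives
\[
\omega\circ M\big(|A_{kk}-\tau^\omega(A)|^2\big)=0\quad\text{for every }\omega.
\]
For $\omega=\frac12(\omega_1+\omega_2)$, positivity shows that $\omega_i\circ M(|A_{kk}-\tau^\omega(A)|^2)=0$ for $i=1,2$. Comparing with the displayed identity for $\omega_i$, we get $\tau^{\omega_1}(A)=\tau^\omega(A)=\tau^{\omega_2}(A)$. So the sequence $y$ formed with $\tau^\omega$ does not depend on $\omega$. As $\omega\circ M(y)=0$ for all $\omega$, we have $M(y)_n\to0$. Now repeat the last step of (2) with logarithmic means.
\end{proof}

Upper density cannot be replaced by density in part (1). This is so even for a regular triple that satisfies Weyl's law, the hypotheses of part (3), and a local Weyl law for every element of $\A$.

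\begin{ex}\label{E:QE}
Let $De_k=ke_k$ on $\ell_2(\N)$, and let $d=1$. The set
\[
X=\N\cap\bigcup_{j\ge2}\big[2^{j^2},\,j2^{j^2}\big]
\]
has upper density one. It has logarithmic density zero, because its first $j$ intervals contribute $O(j\log j)$ to $\sum1/k$. Let $\A$ be the unital $*$-algebra generated by the bounded operator
\[
ue_k=\begin{cases}e_{k+1},&k\notin X,\\ e^{ik}e_k,&k\in X.\end{cases}
\]
All iterated commutators of $D$ with $u$ equal the bounded operator $u\diag(1-\chi_X)$, so the triple is regular.

Consider a word $w$ of length $L$ in the operators $\sigma_t(u)$ and $\sigma_t(u)^*$, where $t$ may vary from letter to letter. Let $r$ be the number of unstarred letters minus the number of starred ones. If $k-L,\dots,k+L$ all lie in $\N\setminus X$, then $we_k=\zeta e_{k+r}$. Here the phase $\zeta$ does not depend on $k$, and $\zeta=1$ if every $t$ is $0$. If these indices all lie in $X$, then $we_k=e^{irk}e_k$. The remaining $k$ form a set of density zero.

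For $r\ne0$ the sums of $e^{irk}$ over intervals are bounded, and $X$ has $O(\log n)$ intervals up to $n$. So for a word in $u$ and $u^*$, the Ces\`aro means of $w_{kk}$ tend to $1$ if $r=0$ and to $0$ otherwise. By summation by parts, $t^{1/2}\Tr(ae^{-tD^2})$ converges as $t\to0$ for every $a\in\A$. These are the local Weyl laws of~\cite[Definition~2.3]{HM}.

Now let $\tau$ be Connes' integral for any $\omega$, so that $\tau(B^*B)=\omega\circ M(\|Be_k\|^2)$. Put $u_r=u^r$ for $r\ge0$ and $u_r=(u^*)^{-r}$ for $r<0$. Since $X$ has logarithmic density zero, $w=\zeta u_r$ in $L_2(\mB,\tau)$. The $u_r$ form an orthonormal basis of this space, and $G_tu_r=e^{irt}u_r$. The triple is therefore classically ergodic for every $\omega$.

However, $\tau(u)=0$, while $|\langle e_k,ue_k\rangle|=1$ for $k\in X$. Any set along which $\langle e_k,ue_k\rangle\to\tau(u)$ meets $X$ in a finite set, and so has lower density zero. In particular, the local Weyl laws in~\cite[Theorem~6.11]{HM} must be read as a hypothesis on $\mB$, since assuming them on $\A$ is not enough.
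\end{ex}

\end{document}
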